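\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\def\fka{{\mathfrak a}}
\def\fkh{{\mathfrak h}}
\def\fkm{{\mathfrak m}}
\def\cO{{\mathcal O}}
\def\Gm{{\mathbb G}_m}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\der{{\rm der}}
\def\git{/\!\!/}
\def\opn#1#2{\def#1{\operatorname{#2}}}
\opn\Spec{Spec} \opn\Pic{Pic} \opn\Hom{Hom} \opn\End{End} \opn\Ext{Ext}
\opn\Sym{Sym} \opn\Fitt{Fitt} \opn\rank{rank} \opn\chara{char}
\opn\GL{GL} \opn\SL{SL} \opn\Irr{Irr}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\title[Unique factorization of integrally closed modules]{Unique factorization of integrally closed modules over a two-dimensional regular local ring}
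\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Zariski's unique factorization theorem from complete ideals to integrally closed modules. Over a two-dimensional regular local ring with algebraically closed residue field of characteristic zero, every indecomposable integrally closed module is a product of simple ones in exactly one way. This fails in every positive characteristic. In characteristic zero we also determine the multiplicative structure: the indecomposable modules are parametrized by a complete ideal and a highest weight, they multiply by the Clebsch--Gordan rule, and their classes span a polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

Zariski's theory of complete ideals in a two-dimensional regular local ring $(R,\fkm)$ rests on two theorems (\cite{Za}, \cite[Appendix 5]{ZS}). Complete ideals are closed under multiplication, and each of them factors uniquely into simple complete ideals. Lipman studied both statements over rational singularities \cite{Li1} and in higher dimension \cite{Li2}. The corresponding theory for modules was begun by Kodiyalam \cite{Ko}.

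Let $M$ be a finitely generated torsion-free module over a Noetherian domain $R$ with quotient field $K$. Following Rees \cite{Re}, its integral closure is $\bar M=\bigcap_D MD\subset M\otimes K$, where $D$ runs over the discrete valuation rings of $K$ containing $R$. One calls $M$ integrally closed if $\bar M=M$. The product $MN$ of two modules is $M\otimes_RN$ modulo torsion. When $R$ is regular local of dimension two, $M^{**}$ is free and one puts $I(M)=\Fitt_0(M^{**}/M)$.

\begin{Theorem}[Kodiyalam {\cite[\S5]{Ko}}]\label{kodi}
Let $R$ be a two-dimensional regular local ring with infinite residue field. If $M$ and $N$ are integrally closed $R$-modules, then $MN$ and $I(M)$ are integrally closed.
\end{Theorem}

Thus Zariski's first theorem holds for modules. The search for the building blocks has so far gone through the ideal $I(M)$. Kodiyalam showed that an integrally closed module without free summands is indecomposable when $I(M)$ is simple, and he asked about the converse. Hayasaka gave many counterexamples, first in rank two \cite{Ha1} and then in every rank \cite{Ha2}. Hayasaka and Kodiyalam \cite{HK1,HK2} determined the ideals $I(M)$ of the indecomposable modules of ranks two and three. These results show that the factorization of $I(M)$ does not govern $M$. We propose to factor $M$ itself.

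Call an integrally closed module $M\not\cong R$ \emph{simple} if it is not isomorphic to a product of two integrally closed modules, neither of which is isomorphic to $R$. For ideals this is Zariski's notion.

\begin{Question}\label{ques}
Does Zariski's second theorem hold for modules? That is, is an indecomposable integrally closed module a product of simple ones in only one way?
\end{Question}

Some restriction such as indecomposability is necessary. A polynomial identity used in \cite{NH} gives
$$(R\oplus\fkm\oplus\fkm^2)(R\oplus\fkm^3)\cong(R\oplus\fkm)(R\oplus\fkm^2\oplus\fkm^4),$$
and the four factors are simple because each has prime rank and a free summand. On the other hand, every factor of an indecomposable module is indecomposable. We answer Question \ref{ques} for all algebraically closed residue fields, and the answer depends on the characteristic.

\begin{Theorem}\label{main}
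Let $R$ be a two-dimensional regular local ring with algebraically closed residue field $k$.
\begin{enumerate}
\item Suppose $\chara k=0$. Then every indecomposable integrally closed $R$-module, and more generally every finite product of such modules, is isomorphic to a product of simple indecomposable integrally closed modules. The factors are unique up to order and isomorphism.
\item Suppose $\chara k=p>0$. Then there is an indecomposable integrally closed $R$-module of rank $2p^2$ with two different factorizations into simple modules.
\end{enumerate}
\end{Theorem}

Part (1) comes from a structure theorem. Given a family $(G_a)_{a\in A}$ of simply connected simple algebraic groups over $k$, let $\Lambda^+$ be the monoid of finitely supported families $\lambda=(\lambda_a)$ of dominant weights. Call $\lambda$ \emph{pure} if exactly one $\lambda_a$ is non-zero. Let $V(\lambda)=\bigotimes_aV(\lambda_a)$ be the irreducible representation of highest weight $\lambda$, and let $c_{\lambda\mu}^\nu$ be the multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$. Finally, let $\mathcal G(R)$ be the Grothendieck ring of integrally closed modules under direct sum and product.

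\begin{Theorem}\label{structure}
Let $R$ be as in Theorem $\ref{main}$, with $\chara k=0$. There are a family $(G_a)_{a\in A}$, integrally closed modules $M(\lambda)$ for $\lambda\in\Lambda^+$, and complete ideals $I_\alpha$ for the simple roots $\alpha$, with the following properties. We write $I_\beta=\prod I_\alpha^{n_\alpha}$ for $\beta=\sum n_\alpha\alpha$ with $n_\alpha\ge0$.
\begin{enumerate}
\item The map $(J,\lambda)\mapsto JM(\lambda)$, where $J$ runs over the complete ideals, is a bijection onto the isomorphism classes of indecomposable integrally closed modules.
\item $M(\lambda)$ has rank $e=\dim V(\lambda)$, and $I(M(\lambda))=I_{e\lambda}$.
\item $M(\lambda)M(\mu)\cong\bigoplus_\nu\big(I_{\lambda+\mu-\nu}M(\nu)\big)^{\oplus c_{\lambda\mu}^\nu}$.
\item The simple indecomposable modules are the simple complete ideals and the $M(\lambda)$ with $\lambda$ pure.
\item $\mathcal G(R)$ is the polynomial ring over $\ZZ$ on the simple complete ideals and the modules $M(\omega)$, where $\omega$ runs over the fundamental weights.
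\item Every simply connected simple group occurs infinitely often among the $G_a$.
\end{enumerate}
\end{Theorem}

In particular, $MN\cong M'N$ implies $M\cong M'$ for all non-zero integrally closed modules, indecomposable or not. The method is not confined to regular rings of dimension two. In higher dimension one uses the product $M*N=\bar{MN}$, and the obstruction to unique factorization turns out to lie entirely in rank one.

\begin{Theorem}\label{beyond}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item Theorems $\ref{main}$ and $\ref{structure}$ hold over any complete two-dimensional normal local domain with a rational singularity and residue field $k$. Here ``complete ideal'' means an isomorphism class of integrally closed modules of rank one, and $I(M)$ is defined as in section $2$.
\item Let $R=k[[x_1,\dots,x_d]]$ with $d\ge2$ and $\chara k=0$. Then $*$ is cancellative on non-zero integrally closed modules. Write $M\sim N$ if $I*M\cong J*N$ for some non-zero ideals $I,J$. Then the classes under $\sim$ of the $*$-products of indecomposable integrally closed modules form a free commutative monoid.
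\end{enumerate}
\end{Theorem}

Two results from outside commutative algebra are essential. The first is O'Sullivan's theory of minimal principal bundles \cite{OS,BO}, which is related to the pro-reductive envelopes of Andr\'e and Kahn \cite{AK}. It matches indecomposable vector bundles with irreducible representations of a reductive group. The second is Rajan's theorem \cite{Ra} on tensor products of irreducible representations. To bring them to bear on modules, we show that the relevant groups can be taken connected with simply connected derived group. We also show that in dimension two every vector bundle has a canonical globally generated twist, compatible with products.

Section 2 translates modules into vector bundles and constructs this twist. Section 3 classifies the indecomposable bundles up to twist. Section 4 defines the modules $M(\lambda)$ and computes their products. Section 5 constructs modules from cocharacters, which gives both the supply of groups and the counterexample in characteristic $p$. Section 6 assembles the proofs and gives examples.

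Throughout, modules are finitely generated, torsion-free and non-zero. Complete ideals are $\fkm$-primary or equal to $R$. The residue field $k$ is algebraically closed, and representations have finite rank.

\section{Preliminaries}

We first reduce to complete rings.

\begin{Lemma}\label{completion}
Let $R$ be a two-dimensional regular local ring. Completion is a bijection between the isomorphism classes of integrally closed modules over $R$ and over $\widehat R$. It is compatible with direct sums, products and the ideals $I(M)$.
\end{Lemma}

\begin{proof}
A module has finite colength in its free double dual, and isomorphisms extend to double duals. Completion is a bijection between the submodules of finite colength of $R^e$ and of $\widehat R^e$. It preserves integral closure, because $\bar M=\{f\in R^e\mid I(M+Rf)\subset\bar{I(M)}\}$ by \cite[Theorem 3.2]{Ko} and integral closure of $\fkm$-primary ideals commutes with completion. If $g\in\GL_e(\widehat R)$ carries $\widehat M$ onto $\widehat N$, then so does any matrix over $R$ congruent to $g$ modulo a high power of $\fkm$. The compatibilities are clear.
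\end{proof}

From now on $R$ is a complete local ring of one of two kinds.
\begin{itemize}
\item[(I)] $R$ is a two-dimensional normal domain with a rational singularity. This includes the regular case, and $\chara k$ is arbitrary.
\item[(II)] $R=k[[x_1,\dots,x_d]]$ with $d\ge2$ and $\chara k=0$.
\end{itemize}
A \emph{model} is a regular integral scheme $X$ with a projective birational morphism to $\Spec R$ which is not an isomorphism. Any two models are dominated by a third, and every non-zero ideal becomes invertible on some model (\cite{Li1} in case (I), \cite{Hi} in case (II)). We have $\Gamma(X,\cO_X)=R$.

Pullback of vector bundles along a morphism of models is fully faithful, and we identify a bundle with its pullbacks. The endomorphism ring of a bundle is a finite $R$-algebra, so the Krull--Schmidt theorem holds.

In case (I) we use the following standard facts \cite{Ar,Li1}. Every morphism of models is a composite of point blow-ups. We have $H^1(X,\cO_X)=0$, and $H^2$ vanishes on coherent sheaves. The reduced closed fibre is a tree of projective lines with normal crossings, whose components we call the \emph{exceptional curves}. Taking degrees gives an isomorphism
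\begin{equation}\label{pic}
\Pic X\cong\bigoplus_{C\ \text{exceptional}}\ZZ .
\end{equation}

\begin{Proposition}\label{dictionary}
For a module $M$, the sheaf $E_M=M\cO_X$ is locally free on every sufficiently high model $X$, and $\Gamma(X,E_M)=\bar M$. The functor $M\mapsto E_M$ is an equivalence from integrally closed modules to globally generated vector bundles on models, and $E_{M*N}=E_M\otimes E_N$. In case {\rm(I)}, $M*N=MN$ for integrally closed $M$ and $N$.
\end{Proposition}

\begin{proof}
Embed $M$ in $R^e$, where $e=\rank M$. Choose $X$ on which the ideal of maximal minors of a generating matrix is invertible. Locally one minor generates this ideal, and by Cramer's rule the corresponding columns are a basis of $M\cO_X$.

Every discrete valuation ring of $K$ containing $R$ has a centre on $X$, so $\Gamma(X,E_M)\subset\bar M$. Conversely, $\Gamma(X,E_M)$ is the intersection of the stalks at the points of codimension one, and each of these contains $\bar M$. If $E$ is globally generated and $M=\Gamma(X,E)$, then $E_M=E$, so $M$ is integrally closed. A homomorphism $M\to N$ carries $M\cO_X$ into $N\cO_X$. This proves the equivalence, and clearly $(MN)\cO_X=E_M\otimes E_N$.

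For the last assertion we follow \cite[\S7]{Li1}. Generators of $M$ give an exact sequence $0\to E'\to\cO_X^n\to E_M\to0$ which is surjective on sections, so $H^1(X,E')=0$. Since $E'\otimes E_N$ is a quotient of a sum of copies of $E'$ and $H^2$ vanishes, $H^1(X,E'\otimes E_N)=0$. Hence $N^n\to\Gamma(X,E_M\otimes E_N)$ is surjective.
\end{proof}

In case (I) we put $I(M)=\Gamma(X,\det E_M)$ for integrally closed $M$. When $R$ is regular this agrees with the earlier definition, by Theorem \ref{kodi} and the first paragraph of the proof.

For a bundle $E$ and an exceptional curve $C$, write $E|_C\cong\bigoplus_i\cO(d_i)$ and put $d_C(E)=\min_id_i$. Then
\begin{equation}\label{additive}
d_C(E\otimes E')=d_C(E)+d_C(E').
\end{equation}
The next criterion is proved by means of Laufer's computation sequences \cite{La}. For line bundles it is in \cite[\S12]{Li1}.

\begin{Proposition}\label{nef}
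In case {\rm(I)}, a vector bundle $E$ on a model $X$ is globally generated if and only if $d_C(E)\ge0$ for every exceptional curve $C$.
\end{Proposition}

\begin{proof}
Necessity is clear. For sufficiency, fix $C$. Put $Z_0=0$, $C_0=C$ and $Z_1=C$. As long as there is an exceptional curve $C_j$ with $Z_j\cdot C_j>0$, put $Z_{j+1}=Z_j+C_j$. The process stops at the fundamental cycle $Z$, which contains every exceptional curve $C'$ and satisfies $Z\cdot C'\le0$. We have
$$\chi(\cO_{Z_1})=1,\qquad\chi(\cO_{Z_{j+1}})=\chi(\cO_{Z_j})+1-Z_j\cdot C_j .$$
Also $\chi(\cO_{Z_j})\ge1$ for $j\ge1$, since $H^1(\cO_{Z_j})=0$. Hence $Z_j\cdot C_j=1$ for $j\ge1$.

The divisors $nZ+Z_j$ with $n\ge0$ therefore form an increasing chain, each step of which has the form $D<D+C'$ with $D\cdot C'\le1$. The quotient $E(-D)/E(-D-C')$ is a sum of line bundles of degree at least $-1$ on $C'\cong\PP^1$, so its $H^1$ vanishes. Thus $H^1(E(-C)/E(-nZ))=0$ for all $n\ge1$, and the theorem on formal functions gives $H^1(X,E(-C))=0$. Every section of the globally generated bundle $E|_C$ consequently lifts to $X$. Each closed point of $X$ lies on some $C$, so $E$ is globally generated.
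\end{proof}

Under a point blow-up, the restriction of a bundle to the strict transform of $C$ is unchanged, and its restriction to the new curve is trivial. We may therefore identify $C$ with its strict transforms and define $d_C(M)=d_C(E_M)$ independently of the model. Let $\fka_C$ be the integrally closed module of rank one whose line bundle has degree one on $C$ and degree zero on the other curves. By \eqref{pic}, the integrally closed modules of rank one form the free commutative monoid on the $\fka_C$. For regular $R$ these are Zariski's simple ideals.

\begin{Definition}
In case (I), an integrally closed module $M$ is \emph{primitive} if $d_C(M)=0$ for all $C$.
\end{Definition}

\begin{Corollary}\label{primitive}
In case {\rm(I)} the following hold.
\begin{enumerate}
\item Every vector bundle has, up to isomorphism, exactly one twist by a line bundle of the form $E_M$ with $M$ primitive.
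\item Every integrally closed module is $JM$ with $J$ integrally closed of rank one and $M$ primitive, and $J,M$ are unique up to isomorphism. Products and factors of primitive modules are primitive.
\item Every indecomposable integrally closed module is a product of simple ones.
\end{enumerate}
\end{Corollary}

\begin{proof}
Parts (1) and (2) follow from \eqref{pic}, \eqref{additive} and Propositions \ref{dictionary} and \ref{nef}. For (3), put $\delta(M)=\sum_C\deg E_M|_C\ge0$. If $\delta(M)=0$, then $\det E_M$ is trivial. Sections forming a basis at one closed point then have as determinant a unit of $R$, so $M$ is free. Moreover
$$\delta(NN')=\rank(N')\,\delta(N)+\rank(N)\,\delta(N').$$
If $NN'$ is indecomposable and $N,N'\not\cong R$, then $N$ and $N'$ are indecomposable and not free. So both have smaller $\delta$ than $NN'$, and induction applies.
\end{proof}

\begin{Lemma}\label{topology}
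Suppose $\chara k=0$, and let $X$ be a model. Then $X$ is simply connected, $H^2_{\text{\rm\'et}}(X,\Gm)=0$, and $\Pic X$ is finitely generated.
\end{Lemma}

\begin{proof}
Since $X$ is regular, $H^2(X,\Gm)$ injects into the Brauer group of $K$, and in particular it is torsion \cite{Gr2}.

In case (I), proper base change identifies $\pi_1(X)$ and $H^2(X,\mu_n)$ with the corresponding groups of a tree of projective lines. Hence $\pi_1(X)=1$ and $H^2(X,\mu_n)=\bigoplus_C\ZZ/n$. By \eqref{pic}, the map $\Pic X\to H^2(X,\mu_n)$ is onto. The Kummer sequence then shows that $H^2(X,\Gm)$ has no $n$-torsion.

In case (II), $X\to\Spec R$ is an isomorphism over an open set $Y$ whose complement in $\Spec R$ has codimension at least two. Purity of the branch locus gives $\pi_1(Y)=\pi_1(\Spec R)=1$. Purity for the Brauer group \cite[Theorem 1.1]{Ce} gives $H^2(Y,\Gm)=H^2(\Spec R,\Gm)=0$. Now $\pi_1(Y)\to\pi_1(X)$ is surjective and $H^2(X,\Gm)\to H^2(Y,\Gm)$ is injective. Finally $\Pic Y=0$, so $\Pic X$ is generated by the finitely many prime divisors outside $Y$.
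\end{proof}

\section{Structure groups}

In this section $\chara k=0$, and $R$ is of either kind. Fix a coefficient field $k\subset R$. A \emph{pair} $(H,P)$ consists of a reductive group $H$ over $k$, possibly disconnected, and an $H$-torsor $P$ on a model $X$. A representation $V$ of $H$ gives a vector bundle $P(V)$, and $V\mapsto P(V)$ respects direct sums, tensor products and duals. The pair is \emph{minimal} if $P$ has no reduction to a proper reductive subgroup. Every pair has a minimal reduction, by the descending chain condition on closed subgroups.

The following is due to O'Sullivan; see \cite{OS} and \cite[Corollary 3.5]{BO}. We include a proof for our situation.

\begin{Proposition}\label{minimal}
A pair $(H,P)$ is minimal if and only if $\cO_X$ is not a direct summand of $P(V)$ for any non-trivial irreducible $V$. In particular, minimality is preserved by pullback to higher models. If $(H,P)$ is minimal, then:
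\begin{enumerate}
\item $H$ is connected;
\item $P(V)$ is indecomposable if and only if $V$ is irreducible;
\item $P(V)\cong P(V')$ implies $V\cong V'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that $P$ reduces to a proper reductive subgroup $H'$. Then $H/H'$ is affine and is not a point, so $k[H/H']$ contains a non-trivial irreducible representation. Hence $V^{H'}\ne0$ for some non-trivial irreducible $V$, and $\cO_X$ is a summand of $P(V)$.

Conversely, suppose that $\cO_X$ is a summand of $P(V)$ with $V$ non-trivial and irreducible. There are sections of $P(V)$ and $P(V^*)$ whose pairing is $1$. They define an equivariant morphism $f\colon P\to W=V\oplus V^*$. As $\Gamma(P,\cO_P)^H=R$, it induces a morphism $g\colon\Spec R\to W\git H$. The pairing is an invariant function on $W$ which pulls back to $1$. So the closed orbit $Hw$ lying over $g(\fkm)$ has $w\ne0$. Its stabilizer $H'$ is reductive by Matsushima's criterion, and $H'\ne H$ because $W^H=0$.

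Luna's slice theorem \cite{Lu} gives an $H'$-stable affine subvariety $\Sigma\ni w$ such that $\Sigma\git H'\to W\git H$ is \'etale and
$$H\times^{H'}\Sigma\ \cong\ W\times_{W\git H}(\Sigma\git H').$$
Since $R$ is henselian, $g$ lifts to $\Sigma\git H'$. Thus $f$ lifts to an equivariant morphism $P\to H\times^{H'}\Sigma$. Its composite with the projection to $H/H'$ is a reduction of $P$ to $H'$. This proves the criterion.

Let $(H,P)$ be minimal. The finite torsor $P/H^0$ is trivial by Lemma \ref{topology}. So $P$ reduces to $H^0$, which proves (1). Let $t(E)$ be the multiplicity of $\cO_X$ as a summand of $E$. The criterion gives
$$t(P(V)^*\otimes P(V'))=\dim\Hom_H(V,V').$$
In characteristic zero the trace splits $\cO_X$ off $E^*\otimes E$ for each $E\ne0$. So if $P(V)=\bigoplus E_i^{n_i}$ and $P(V')=\bigoplus E_i^{n_i'}$ with distinct indecomposable $E_i$, then $\sum n_in_i'\le\dim\Hom_H(V,V')$. Schur's lemma and the Krull--Schmidt theorem give (2) and (3).
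\end{proof}

\begin{Definition}
A minimal pair $(H,P)$ on $X$ is \emph{saturated} if the derived group $H^\der$ is simply connected and $\chi\mapsto P(\chi)$ is an isomorphism $\Hom(H,\Gm)\to\Pic X$. A pair $(H',P')$ \emph{covers} $(H,P)$ if it is given with a surjection $H'\to H$ along which $P'$ induces the pullback of $P$.
\end{Definition}

\begin{Lemma}\label{cover}
Given finitely many minimal pairs, and a model $X$ dominating their models, there is a saturated pair on $X$ which covers all of them.
\end{Lemma}

\begin{proof}
Let $(H,P)$ be a minimal reduction of the product of the given pairs. The image of $H$ in each factor is a reductive subgroup to which the corresponding torsor reduces, so it is the whole factor. Thus it suffices to cover $(H,P)$.

We use a standard central extension. Let $H^{\rm sc}$ be the simply connected cover of $H^\der$, and let $F$ be the finite central kernel of $Z(H)^0\times H^{\rm sc}\to H$. Embed $F$ in a torus $T_0$ and put $H_1=(Z(H)^0\times H^{\rm sc}\times T_0)/F$. This is a central extension of $H$ by $T_0$ with $H_1^\der=H^{\rm sc}$. The obstruction to lifting $P$ to an $H_1$-torsor $P_1$ lies in $H^2(X,T_0)$, which is zero by Lemma \ref{topology}.

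Let $Q$ be the $\Gm^n$-torsor defined by generators of $\Pic X$, and let $(H',P')$ be a minimal reduction of $(H_1\times\Gm^n,P_1\times Q)$. As before, $H'\to H$ is surjective. So $H'^\der$ is a subgroup of $H^{\rm sc}$ mapping onto $H^\der$, and it equals $H^{\rm sc}$ by dimension. The map $\Hom(H',\Gm)\to\Pic X$ is surjective by construction and injective by Proposition \ref{minimal}.
\end{proof}

Let $\mathcal P$ be the set of indecomposable vector bundles on models, taken up to pullback, isomorphism and twist by line bundles. For a finite set $B$ of indices, we write $G_B=\prod_{a\in B}G_a$.

\begin{Theorem}\label{bundles}
There are a family $(G_a)_{a\in A}$ of simply connected simple groups and a bijection $\Lambda^+\to\mathcal P$, $\lambda\mapsto[\lambda]$, with the following property. For every finite $B\subset A$, every sufficiently high model carries a saturated pair $(H,P)$ such that:
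\begin{enumerate}
\item $G_B$ is a direct factor of $H^\der$;
\item if $\lambda$ is supported on $B$ and $V$ is a representation of $H$ whose restriction to $H^\der$ is $V(\lambda)$, then $P(V)\in[\lambda]$.
\end{enumerate}
Any finitely many given bundles, in classes $[\lambda]$ supported on $B$, are of this form $P(V)$ once the model is high enough.
\end{Theorem}

\begin{proof}
Let $(H,P)$ be saturated. An irreducible representation of $H^\der$ extends to a representation $V$ of $H$, uniquely up to a character. Taking the class of $P(V)$ defines a map $\iota_P\colon\Irr(H^\der)\to\mathcal P$.

Suppose that a saturated pair $(H',P')$ covers $(H,P)$. Then $H'^\der\to H^\der$ is a surjection onto a simply connected group. It therefore identifies $H^\der$ with the product of some of the simple factors of $H'^\der$, and $\iota_{P'}$ extends $\iota_P$.

The map $\iota_P$ is injective. Indeed, suppose $P(V)\otimes L\cong P(V')$ on a higher model, and cover $(H,P)$ by a saturated pair $(H',P')$ on that model. Then $L=P'(\chi)$ for a character $\chi$, so $V\otimes\chi\cong V'$ by Proposition \ref{minimal}. Hence $V$ and $V'$ agree on $H^\der$.

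Call a subset of $\mathcal P$ a \emph{block} if it equals $\iota_P(\Irr G)$ for some saturated pair $(H,P)$ and some simple factor $G$ of $H^\der$. By Lemma \ref{cover}, any two blocks can be realized in one saturated pair. By injectivity they are equal exactly when they come from the same simple factor there. Let $A$ be the set of blocks. For each $a\in A$ choose a saturated pair $(H_a,P_a)$ and a simple factor $G_a$ of $H_a^\der$ which give $a$. Fix a maximal torus and a Borel subgroup of $G_a$.

For $\lambda\in\Lambda^+$, choose bundles $E_a$ in the classes $\iota_{P_a}(V(\lambda_a))$ for $a$ in the support of $\lambda$. Define $[\lambda]$ to be the class of $\bigotimes E_a$. Given $B$, let $(H,P)$ be any saturated pair covering the $(H_a,P_a)$ for $a\in B$. The $G_a$ become distinct simple factors of $H^\der$, and $[\lambda]=\iota_P(V(\lambda))$ for $\lambda$ supported on $B$. This shows that $[\lambda]\in\mathcal P$, that $\lambda\mapsto[\lambda]$ is injective, and that (1) and (2) hold. A given bundle in $[\lambda]$ is $L\otimes\bigotimes E_a$ on some model. On that model and all higher ones, $L$ comes from a character of $H$. This gives the last assertion.

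It remains to prove surjectivity. Let $E$ be indecomposable. Take a minimal reduction of its frame bundle and cover it by a saturated pair $(H,P)$. Then $E=P(V)$ with $V$ irreducible. The restriction of $V$ to $H^\der$ is a tensor product of irreducible representations of the simple factors. So the class of $E$ is that of a tensor product of members of distinct blocks, and hence is some $[\lambda]$.
\end{proof}

We now use Rajan's theorem in the following form.

\begin{Theorem}[Rajan \cite{Ra}]\label{rajan}
Let $V_1,\dots,V_m$ and $W_1,\dots,W_n$ be non-trivial irreducible finite-dimensional representations of a simple Lie algebra over $k$. If $\bigotimes V_i\cong\bigotimes W_j$, then $m=n$ and, after renumbering, $V_i\cong W_i$ for all $i$.
\end{Theorem}

\begin{Corollary}\label{twist}
\begin{enumerate}
\item Let $E_i\in[\lambda^{(i)}]$ and $E_j'\in[\mu^{(j)}]$ be finitely many bundles, with all $\lambda^{(i)}$ and $\mu^{(j)}$ pure. If $\bigotimes E_i\cong L\otimes\bigotimes E_j'$ for a line bundle $L$, then the lists $(\lambda^{(i)})$ and $(\mu^{(j)})$ agree up to order.
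\item If $E,E',E''$ are non-zero bundles with $E\otimes E''\cong E'\otimes E''$, then $E\cong E'$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) By Theorem \ref{bundles} and Proposition \ref{minimal}, $\bigotimes V(\lambda^{(i)})\cong\bigotimes V(\mu^{(j)})$ as representations of a suitable $G_B$. Restrict to one factor $G_a$. Each side becomes a sum of copies of the tensor product of those of its factors that are supported at $a$. The highest weight of such a tensor product has multiplicity one. So the numbers of copies agree, and the two tensor products are isomorphic. Now apply Theorem \ref{rajan}.

(2) The three bundles are associated to one minimal pair $(H,P)$, namely a minimal reduction of the product of their frame bundles. Since $H$ is connected, its representation ring embeds in the character ring of a maximal torus, which is a domain. Apply Proposition \ref{minimal}(3).
\end{proof}

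\section{Integrally closed modules of a given highest weight}

In this section $R$ is of kind (I) and $\chara k=0$.

\begin{Definition}\label{Mlambda}
For $\lambda\in\Lambda^+$, let $M(\lambda)$ be the primitive module whose bundle lies in $[\lambda]$. It exists and is unique up to isomorphism by Corollary \ref{primitive}(1).
\end{Definition}

Thus $M(\lambda)$ is indecomposable of rank $\dim V(\lambda)$, and $M(0)=R$.

\begin{Theorem}\label{product}
There are integrally closed modules $I_\alpha$ of rank one, indexed by the simple roots, such that
$$M(\lambda)M(\mu)\cong\bigoplus_\nu\big(I_{\lambda+\mu-\nu}M(\nu)\big)^{\oplus c_{\lambda\mu}^\nu}
\quad\text{and}\quad I(M(\lambda))\cong I_{e\lambda},$$
where $e=\dim V(\lambda)$. For each $a\in A$, some simple root $\alpha$ of $G_a$ has $I_\alpha\not\cong R$.
\end{Theorem}

\begin{proof}
Fix a finite $B\subset A$ and a pair $(H,P)$ on $X$ as in Theorem \ref{bundles}. Choose a maximal torus $T$ and a Borel subgroup of $H$ containing those of $G_B$. We regard roots as characters of $T$.

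By Grothendieck's theorem on principal bundles over $\PP^1$ (\cite{Gr1}; see also \cite{MT}), the restriction $P|_C$ to an exceptional curve is induced from $\cO(1)$ by a cocharacter $\xi_C$ of $T$. After conjugating by the Weyl group, we may assume that $\langle\alpha,\xi_C\rangle\le0$ for all simple roots $\alpha$. Let $V_\theta$ be the irreducible representation of $H$ with highest weight $\theta$. Then $P(V_\theta)|_C$ is the sum of the $\cO(\langle\chi,\xi_C\rangle)$ over the weights $\chi$ of $V_\theta$. Each $\theta-\chi$ is a sum of positive roots, so
\begin{equation}\label{lowest}
d_C(P(V_\theta))=\langle\theta,\xi_C\rangle .
\end{equation}
For a simple root $\alpha$ of $G_B$ put
$$I_\alpha=\prod_C\fka_C^{-\langle\alpha,\xi_C\rangle}.$$

Since $(H,P)$ is saturated, $\chi\mapsto(\langle\chi,\xi_C\rangle)_C$ is an isomorphism from $\Hom(H,\Gm)$ to $\bigoplus_C\ZZ$. Hence a weight $\lambda$ supported on $B$ has a unique extension $\tilde\lambda$ from $T\cap H^\der$ to $T$ with $\langle\tilde\lambda,\xi_C\rangle=0$ for all $C$. By \eqref{lowest}, $E_{M(\lambda)}=P(V_{\tilde\lambda})$.

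The constituents of $V_{\tilde\lambda}\otimes V_{\tilde\mu}$ are the $V_{\tilde\lambda+\tilde\mu-\beta}$ with $\beta=\lambda+\mu-\nu$, and they have multiplicities $c_{\lambda\mu}^\nu$. The bundle of such a constituent lies in $[\nu]$. By \eqref{lowest} it has $d_C=-\langle\beta,\xi_C\rangle$, so it is the bundle of $I_\beta M(\nu)$. This proves the first formula.

The sum of the weights of $V_{\tilde\lambda}$ is $e\tilde\lambda-\beta$, where $\beta$ is a sum of positive roots of $G_B$. This character is trivial on $T\cap H^\der$, so $\beta=e\lambda$. Its pairing with $\xi_C$ is $-\langle\beta,\xi_C\rangle$, which proves the second formula.

We check that $I_\alpha$ does not depend on $B$ or on $(H,P)$. Let $\omega$ be the fundamental weight corresponding to $\alpha$. Then $V(2\omega-\alpha)$ occurs in $V(\omega)\otimes V(\omega)$. So $I_\alpha M(2\omega-\alpha)$ is, up to isomorphism, the only indecomposable summand of $M(\omega)M(\omega)$ with class $[2\omega-\alpha]$. This determines $I_\alpha$ by Corollary \ref{primitive}(2).

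Finally, suppose that $I_\alpha\cong R$ for all simple roots of $G_a$, and let $\lambda\ne0$ be supported at $a$. Then $E_{M(\lambda)}$ has trivial determinant, so $M(\lambda)$ is free by the proof of Corollary \ref{primitive}. This is impossible for an indecomposable module of rank greater than one.
\end{proof}

\begin{Corollary}\label{simple}
We have $M(\lambda)\cong\prod_aM(\lambda_a)$. The simple indecomposable modules are the $\fka_C$ and the $M(\lambda)$ with $\lambda$ pure.
\end{Corollary}

\begin{proof}
If $\lambda$ and $\mu$ have disjoint supports, then $V(\lambda)\otimes V(\mu)=V(\lambda+\mu)$, so $M(\lambda)M(\mu)\cong M(\lambda+\mu)$. By Theorem \ref{bundles} and Corollary \ref{primitive}, every indecomposable module is $JM(\lambda)$ with $J$ of rank one. It is therefore a product of modules on the list. The $\fka_C$ are clearly simple.

Let $\lambda$ be pure and supported at $a$, and suppose $M(\lambda)\cong NN'$. Both factors are primitive and indecomposable, say $N=M(\mu)$ and $N'=M(\mu')$. By Theorem \ref{product}, $\mu+\mu'=\lambda$ and $V(\mu)\otimes V(\mu')$ is irreducible. If $\mu$ and $\mu'$ were both non-zero, then $\End V(\mu)$ and $\End V(\mu')$ would both contain the trivial and the adjoint representation of $G_a$. This would give $\dim\End_{G_a}(V(\mu)\otimes V(\mu'))\ge2$. Hence $N\cong R$ or $N'\cong R$.
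\end{proof}

\section{Modules constructed from cocharacters}

In this section $R$ is of kind (I), and $\chara k$ is arbitrary. We construct torsors by modifying a trivial one along several curves, in the spirit of Klyachko's description of toric bundles by filtrations \cite{Kl}. A representation of a group scheme over $R$ is understood to be free as an $R$-module, and a subscript $k$ denotes reduction modulo $\fkm$.

\begin{Lemma}\label{realize}
Let $H$ be a smooth affine group scheme over $R$, and let $\gamma\colon\Gm\to H$ be a homomorphism such that the conjugates of $\gamma_k(\Gm)$ generate $H_k$. Then there is an $H$-torsor $P$ on a model such that, for all representations $V,V'$ of $H$:
\begin{enumerate}
\item if $V_k$ is indecomposable, then so is $P(V)$;
\item if $P(V)\cong P(V')$, then $V_k\cong V'_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For dimension reasons, finitely many conjugates of $\gamma_k(\Gm)$ generate $H_k$. The conjugating elements lift to $H(R)$ by Hensel's lemma. We obtain cocharacters $\gamma_1,\dots,\gamma_n$ over $R$ whose reductions generate $H_k$, and we enlarge the list so that it is closed under inversion.

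Blow up $n$ distinct closed points of a model. This gives a model $X$ with disjoint exceptional curves $C_1,\dots,C_n$. Cover $X$ by $Y_0=X\setminus\bigcup C_i$ and by open sets $Y$, each of which meets only one $C_i$ and carries an equation $t$ for it. Put $g_{Y_0}=1$ and $g_Y=\gamma_i(t)\in H(K)$. The elements $g_Y^{-1}g_{Y'}$ are regular on the overlaps, so they define a torsor $P$. If $V=\bigoplus_jV_{i,j}$ is the weight decomposition under $\gamma_i$, then $P(V)$ is the subsheaf of $V\otimes K$ given by
$$P(V)|_{Y_0}=V\otimes\cO_{Y_0},\qquad P(V)|_Y=\bigoplus_jt^jV_{i,j}\otimes\cO_Y .$$

Let $\varphi\colon P(V)\to P(V')$ be a morphism. Since $Y_0$ contains the punctured spectrum of the normal ring $R$, the map $\varphi$ is given by an $R$-linear map $V\to V'$. For $j'>j$, its component $V_{i,j}\to V'_{i,j'}$ vanishes along $C_i$, and hence has entries in $\fkm$. So $\varphi_k$ does not raise $\gamma_i$-weights. Since $\gamma_i^{-1}$ is also on the list, it does not lower them either. Thus $\varphi_k$ commutes with every $\gamma_i$, and it is $H_k$-equivariant. If $\varphi$ is an idempotent, then $\varphi_k$ is an idempotent of the same rank. If $\varphi$ is an isomorphism, then so is $\varphi_k$.
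\end{proof}

\begin{Theorem}\label{alltypes}
If $\chara k=0$, then every simply connected simple group $G$ occurs infinitely often among the $G_a$.
\end{Theorem}

\begin{proof}
Apply Lemma \ref{realize} to $G^n$ and a cocharacter which is non-trivial in each factor. For a non-trivial irreducible $V$, the bundle $P(V)$ is indecomposable and is not isomorphic to $\cO_X$. So $(G^n,P)$ is minimal by Proposition \ref{minimal}. The derived group of a saturated pair covering it has $G^n$ as a direct factor. This gives $n$ distinct blocks with group $G$, for every $n$.
\end{proof}

In characteristic $p$ we exploit the fact that tensoring with the Steinberg module can split a non-split extension.

\begin{Theorem}\label{charp}
Suppose $\chara k=p>0$. There are integrally closed modules $M_1,M_2,M_2'$ of ranks $p,2p,2p$ such that $M_2\not\cong M_2'$, while $M_1M_2\cong M_1M_2'$ and this product is indecomposable.
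\end{Theorem}

\begin{proof}
Let $S^n$ be the representation of $\SL_2$ over $\ZZ_{(p)}$ on the forms of degree $n$ in $x,y$. For $a,b\ge1$, multiplication gives the exact sequence
\begin{equation}\label{cg}
0\to S^{a-1}\otimes S^{b-1}\to S^a\otimes S^b\to S^{a+b}\to0 .
\end{equation}
The module $\Gamma^n$ of symmetric tensors in $(S^1)^{\otimes n}$ is isomorphic to $(S^n)^*$. The natural map $\Gamma^n\to S^n$ is diagonal with entries $\binom ni$. It is therefore an isomorphism for $n\le p-1$ and for $n=2p-1$, and these $S^n$ are self-dual.

Over $k$, every non-zero submodule of $S^n_k$ contains $x^n$, since this spans the vectors fixed by the upper unipotent subgroup. It follows that $\End_{\SL_2}(S^n_k)=k$ and $\Hom_{\SL_2}(S^{p-2}_k,S^p_k)=0$. It also follows that $S^p_k$ is not self-dual. Otherwise every non-zero quotient of it would have the weight $-p$, whereas the quotient by $\langle x^p,y^p\rangle$ does not.

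Put $S=S^{p-1}$, $B_1=S^{p-2}$, $B_0=S^p$, $N=B_1\oplus B_0$ and $N'=S^1\otimes S^{p-1}$. By \eqref{cg}, $N'$ is an extension of $B_0$ by $B_1$. The module $N'_k$ is self-dual, and $N_k$ is not, by the Krull--Schmidt theorem. So $N_k\not\cong N_k'$.

\medskip\noindent
{\bf Claim.} The sequence $0\to S\otimes B_1\to S\otimes N'\to S\otimes B_0\to0$ splits.

\medskip
The isomorphism $\Gamma^{2p-1}\to S^{2p-1}$ factors through $S^{p-1}\otimes S^p$. So \eqref{cg} splits for $(a,b)=(p-1,p)$, and
$$S\otimes B_0\cong S^{2p-1}\oplus(S^{p-2}\otimes S^{p-1})$$
is self-dual. By \eqref{cg}, each $S^a\otimes S^b$ has a filtration with quotients of the form $S^c$. Hence $S\otimes B_1$ has such a filtration, and $S\otimes B_0$ has one with quotients $(S^c)^*$. The claim follows from the standard vanishing $\Ext^1_{\SL_2}((S^c)^*,S^d)=0$ over $\ZZ_{(p)}$ (\cite[II.4.13 and II.B.4]{Ja}).

\medskip
Now extend scalars to $R$. Let $U$ be the vector group $\Hom(B_0,B_1)$, and put $H=U\rtimes\SL_2$. Let $U$ act trivially on $S$. On $N$ and on $N'$, let $u\in U$ act as the identity plus the composite of the projection to $B_0$, the map $u$, and the inclusion of $B_1$. Then $S,N,N'$ are representations of $H$. The splitting in the claim gives an isomorphism $S\otimes N\cong S\otimes N'$ which is the identity on $S\otimes B_1$ and induces the identity on $S\otimes B_0$. So it is $H$-equivariant.

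A computation with block matrices shows that the endomorphisms of $N_k$ commuting with $U_k$ form the algebra $k\oplus U_k$, in which $U_k^2=0$. Hence $\End_{H_k}(S_k\otimes N_k)$ lies in $\End_k(S_k)\otimes(k\oplus U_k)$. It maps onto $\End_{\SL_2}(S_k)=k$ with square-zero kernel. Therefore $S_k\otimes N_k$ is indecomposable.

The conjugates of the diagonal torus of $\SL_2$ generate a normal subgroup of $H_k$. This subgroup contains $\SL_2$, and so contains the subspaces $(g-1)U_k$ for $g\in\SL_2(k)$. These span $U_k$, because $(U_k^*)^{\SL_2}=\Hom_{\SL_2}(S^{p-2}_k,S^p_k)=0$. Thus Lemma \ref{realize} applies to $H$.

Let $P$ be the resulting torsor. Choose a line bundle $L$ such that $P(S)\otimes L$, $P(N)\otimes L$ and $P(N')\otimes L$ are globally generated. Their modules of sections $M_1,M_2,M_2'$ have the required properties, by Lemma \ref{realize} and Proposition \ref{dictionary}.
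\end{proof}

\section{Proofs of the main theorems and examples}

By Lemma \ref{completion}, it suffices to prove Theorems \ref{main} and \ref{structure} for rings of kind (I). This also proves Theorem \ref{beyond}(1).

\begin{proof}[Proof of Theorem $\ref{structure}$]
Part (1) follows from Theorem \ref{bundles} and Corollary \ref{primitive}. Parts (2) and (3) are Theorem \ref{product}, part (4) is Corollary \ref{simple}, and part (6) is Theorem \ref{alltypes}.

We prove (5). By (1) and the Krull--Schmidt theorem, $\mathcal G(R)$ is a free module over the polynomial ring $\ZZ[\fka_C]_C$ with basis $\{M(\lambda)\}$. Let $\lambda=\sum n_\omega\omega$. By (3), $\prod M(\omega)^{n_\omega}$ is the direct sum of $M(\lambda)$ and modules $JM(\nu)$ with $\nu<\lambda$ in the dominance order. Only finitely many dominant weights lie below $\lambda$. So the monomials in the $M(\omega)$ form another basis.
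\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Suppose $\chara k=0$. Factorizations exist by Corollary \ref{primitive}(3). By Corollary \ref{simple}, an isomorphism between two products of simple indecomposable modules has the form
$$J\prod_iM(\lambda^{(i)})\cong J'\prod_jM(\mu^{(j)}),$$
where $J,J'$ are products of the $\fka_C$ and all the weights are pure. The two products of modules $M(\cdot)$ are primitive, so $J\cong J'$ by Corollary \ref{primitive}(2). Hence the same $\fka_C$ occur on both sides with the same exponents. The weights agree up to order by Corollary \ref{twist}(1).

Suppose $\chara k=p$. Factor the indecomposable modules $M_1,M_2,M_2'$ of Theorem \ref{charp} into simple ones. This gives two factorizations of $M_1M_2\cong M_1M_2'$. If they agreed, we would have $M_2\cong M_2'$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{beyond}(2)$]
Cancellation follows from Proposition \ref{dictionary} and Corollary \ref{twist}(2). Since models are projective over $R$, every bundle has a globally generated twist, and every line bundle is a ratio of two globally generated ones. So $M\sim N$ if and only if $E_M$ and $E_N$ differ by a line bundle, and every element of $\mathcal P$ comes from an indecomposable module. By construction, $[\lambda]$ is the product of the classes $[\lambda_a]$. The monoid in question is therefore generated by the $[\lambda]$ with $\lambda$ pure, and it is free on them by Corollary \ref{twist}(1).
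\end{proof}

In the examples, $R$ is a two-dimensional regular local ring and $\chara k=0$.

\begin{Example}
Let $M$ be indecomposable and integrally closed of rank two, for instance one of the modules constructed in \cite{Ha1}. Then $M\cong JM(\omega)$, where $\omega$ is the fundamental weight of some $G_a=\SL_2$. Let $M^{(n)}$ be $\Sym^nM$ modulo torsion. It is a summand of the $n$-fold product of $M$, so it is integrally closed, and its bundle is $\Sym^nE_M$. Hence $M^{(n)}\cong J^nM(n\omega)$ is indecomposable for every $n$. We have $I(M^{(n)})=I(M)^{n(n+1)/2}$ and
$$M^{(m)}M^{(n)}\cong\bigoplus_{j=0}^{\min(m,n)}I(M)^jM^{(m+n-2j)}.$$

For a concrete case, let $\fkm=(x,y)$ and let $M\subset R^2$ be generated by the columns of
$$\begin{pmatrix}x^2&xy&y^2&y&0\\0&0&0&x&y^2\end{pmatrix}.$$
By \cite[\S5]{Ha1}, $M$ is indecomposable and integrally closed with $I(M)=\fkm^3$. Here $J^2$ divides $\fkm^3$. If $J=\fkm$, then $M(\omega)\not\subset\fkm M(\omega)^{**}$, so $M(\omega)$ would have a free summand. Thus $J=R$. All the $M^{(n)}$ with $n\ge1$ are therefore simple modules, although none of their ideals is simple.
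\end{Example}

\begin{Example}
Let $M$ and $N$ be indecomposable and integrally closed, and suppose that $I(M)$ and $I(N)$ have no simple factor in common. Then $MN$ is indecomposable. To see this, write $M\cong JM(\lambda)$ and $N\cong J'M(\mu)$. If $\lambda_a\ne0$, then every simple root of $G_a$ has a positive coefficient in $\lambda$. By Theorem \ref{product}, $I(M)$ is then divisible by the proper ideal $\prod_\alpha I_\alpha$, where $\alpha$ runs over these roots. The same holds for $N$. So $\lambda$ and $\mu$ have disjoint supports, and $MN\cong JJ'M(\lambda+\mu)$.
\end{Example}

\begin{Example}
We can locate the modules detected by Kodiyalam's criterion. Let $M$ be indecomposable and integrally closed of rank $e\ge2$, with $I(M)=\fka_C$ simple. We claim that $M\cong M(\lambda)$, where $V(\lambda)$ is the standard representation of some $G_a=\SL_e$ or its dual.

Write $M\cong JM(\lambda)$. Since $J^e$ divides $I(M)$, we have $J=R$. Write $E_M=P(V)$ as in section 4. Since $E_M|_C\cong\cO(1)\oplus\cO^{e-1}$, the cocharacter $\xi_C$ gives a grading $V=V_1\oplus V_0$ with $\dim V_1=1$. The image of the Lie algebra of $H$ in $\End V$ is graded accordingly as $\fkh_{-1}\oplus\fkh_0\oplus\fkh_1$. The subspace $V_1\oplus\fkh_{-1}V_1$ is a subrepresentation, so $\fkh_{-1}=\Hom(V_1,V_0)$. Dually, $\fkh_1=\Hom(V_0,V_1)$. These two spaces generate $\mathfrak{sl}(V)$, which proves the claim.

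Consequently, every other pure weight, for every simple group, gives a simple indecomposable module whose ideal $I(M)$ is not simple.
\end{Example}

Theorem \ref{structure} determines how integrally closed modules multiply, but it does not enumerate the index set $A$ or say which families $(I_\alpha)$ occur. We have also not treated residue fields that are not algebraically closed. Finally, the rank in Theorem \ref{main}(2) grows with $p$, which suggests the following.

\begin{Question}
Suppose $\chara k=p>0$. Does an indecomposable integrally closed module factor uniquely into simple modules when its rank is prime to $p$?
\end{Question}

\end{document}
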